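\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\0{\mathbf{0}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\ttt{\mathbf{t}}

\begin{document}

\title{A parity descent for squarefree lattice games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Miller proved that, in normal play, the outcome of a position
in a \emph{squarefree} lattice game depends only on its coordinates
modulo~$2$.  We prove this by a single descent on pairs of positions.
The argument takes one paragraph and involves one vector from the rule
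set.  It uses no Grundy values and no facts about sums of games.

The theorem needs the definition of squarefree given in Guo and
Miller's erratum; with their original definition it is false.  For
arbitrary rule sets, including those originally allowed, we give a
finite criterion that decides exactly when the conclusion holds.
\end{abstract}


\maketitle

\section{Introduction}

In an impartial game, two players alternate moves, and the moves
available do not depend on whose turn it is.  Under \emph{normal
play}, a player who cannot move loses.  If play must end, then each
position has one of two \emph{outcomes}: it is an N-position if the
player about to move can force a win, and a P-position otherwise.
Bouton found the outcomes for \textsc{Nim} \cite{nim}.  Sprague and
Grundy extended his analysis to sums of finite impartial games
\cite{Sprague36,Grundy39}, and Guy and Smith applied it to octal games
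\cite{GuySmith56}.  A general reference is \cite{winningWays1}.

Guo and Miller \cite{GM} recast such games as \emph{lattice games}.
In the main case, a position is a vector in~$\NN^d$, which might count
the heaps of each size, and a move subtracts a vector taken from a
finite \emph{rule set}.  Their principal structure theorem
\cite[Theorem~6.11]{GM} concerns \emph{squarefree} rule sets.  It
describes the set $\cP$ of P-positions in normal play as
$$
  \cP = \cP_0 + 2\NN^d, \quad\text{where } \cP_0 = \cP \cap \{0,1\}^d.
$$
Their algorithm and their rational strategies for squarefree games
rest on this formula.

The hypothesis has changed since the theorem first appeared.  After
Fink pointed out an error, Guo and Miller narrowed the definition of
squarefree to the one they had intended, renamed the original notion
\emph{weakly squarefree}, and repaired the proof \cite{erratum}.  The
change cannot be avoided, because the formula itself fails for some
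weakly squarefree games (Example~\ref{e:weak}).

The purpose of this note is to give a simpler proof of the corrected
theorem in its full generality (Theorem~\ref{t:main}).  The proof in
\cite{GM,erratum} passes through two classical facts, each with an
induction of its own:
\begin{itemize}
\item
adding a P-position never changes an outcome; and
\item
twice any position is a P-position.
\end{itemize}
Neither is needed.  Given a P-position and an N-position that agree
modulo~$2$, playing a single move twice produces a smaller such pair,
so no such pair exists.

Section~\ref{s:scope} compares this descent with the earlier proofs
and examines its scope.  The two classical facts follow from the same
argument (Proposition~\ref{p:sums}), but the descent also works for
some games in which the first fact is false
(Example~\ref{e:triangle}).  Theorem~\ref{t:criterion} determines
exactly which rule sets satisfy the formula, and so settles what
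survives of the statement as first printed.  The last two sections
recover Guo and Miller's consequences of the formula.

\subsection*{Acknowledgements}

The descent combines three old ideas.  Playing one move twice is the
mirror strategy, or Tweedledum and Tweedledee argument
\cite{winningWays1}.  Locating a legal move by means of an odd sum
goes back to Bouton \cite{nim}.  Passing from one disagreement of
outcomes to a smaller one is the usual way to prove that outcomes are
unique, as in \cite[Theorem~4.6]{GM}.  We have not found the
combination in the literature, though an argument this short may have
been noticed before.  For an earlier account of the role of binary
addition in impartial games, see Sato \cite{Sato}.

\section{Lattice games}\label{s:lattice}

This section fixes the definitions, which are those of \cite{GM} for
normal play on the board~$\NN^d$.  Elements of~$\NN^d$ are
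\emph{positions}, and $e_1,\ldots,e_d$ is the standard basis.

\begin{defn}\label{d:ruleset}
A \emph{rule set} is a finite set $\Gamma \subset \ZZ^d$ for which
some linear function $\ell\colon \RR^d \to \RR$ is positive on
$\Gamma$ and on $e_1,\ldots,e_d$.  Fix such a function, and call
$\ell(p)$ the \emph{weight} of~$p$.  The \emph{options} of a
position~$p$ are the vectors $p - \gamma$, for $\gamma \in \Gamma$,
that lie in~$\NN^d$.
\end{defn}

Only finitely many positions have weight below any given bound.  Thus
every nonempty set of positions has an element of least weight, and
induction on weight is valid.

\begin{remark}
Guo and Miller also impose a tangent cone axiom.  On~$\NN^d$ it asks,
for each~$i$, that some $\gamma \in \Gamma$ have $\gamma_j \leq 0$ for
all $j \neq i$.  Our examples satisfy it, but our proofs do not use
it.
\end{remark}

\begin{defn}\label{d:NP}
The sets $\cP$ of \emph{P-positions} and $\cN$ of \emph{N-positions}
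form the partition of~$\NN^d$ satisfying $\cN = (\cP + \Gamma) \cap
\NN^d$.  Equivalently,
\begin{itemize}
\item
every N-position has an option in~$\cP$, and
\item
every option of a P-position lies in~$\cN$.
\end{itemize}
\end{defn}

There is exactly one such partition, since the condition prescribes
the outcome of each position in terms of positions of smaller weight.

We write $u \equiv v$ when $u - v \in 2\ZZ^d$.  For a position~$p$,
let $\overline p$ be the unique vector in $\{0,1\}^d$ with $p \equiv
\overline p$.  Thus $p \in \overline p + 2\NN^d$.  Set $\cP_0 = \cP
\cap \{0,1\}^d$.

\section{Squarefree games in normal play}\label{s:squarefree}

\begin{defn}[\cite{erratum}]\label{d:squarefree}
A rule set is \emph{squarefree} if each of its vectors has exactly one
positive entry, and that entry equals~$1$.
\end{defn}

The wording in \cite{erratum} is ``at most one'' positive entry.  This
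is the same condition, because $\ell(\gamma) > 0$ forces $\gamma$ to
have a positive entry.

\begin{example}
Suppose that $p_i$ counts heaps of size~$i$, that every move replaces
one heap by zero or more smaller heaps, and that every heap admits a
move.  The rule set is then squarefree.  For \textsc{Nim} with heaps
of size at most~$d$, it consists of the vectors $e_i$ and the vectors
$e_i - e_j$ with $j < i$.
\end{example}

\begin{thm}[Guo--Miller]\label{t:main}
If\/ $\Gamma$ is squarefree, then $\cP = \cP_0 + 2\NN^d$.
\end{thm}
\begin{proof}
The claim is that no P-position agrees modulo~$2$ with an N-position.
If it fails, choose $p \in \cP$ and $q \in \cN$ with $p \equiv q$ and
with $p + q$ of least weight.  Pick $\gamma \in \Gamma$ with $q -
\gamma \in \cP$, and let $\gamma_i = 1$ be its only positive entry.
The P-positions $p$ and $q - \gamma$ differ by~$\gamma$ modulo~$2$, so
one of them has odd $i$th coordinate; call that one~$a$ and the
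other~$b$.  Since $a_i \geq 1$, the vector $a - \gamma$ is an option
of~$a$, so it lies in~$\cN$.  Now $b \in \cP$ and $a - \gamma \in \cN$
agree modulo~$2$, and their sum $p + q - 2\gamma$ has smaller weight
than $p + q$.  This is a contradiction.
\end{proof}

\section{Scope of the descent}\label{s:scope}

The proof of Theorem~\ref{t:main} is complete, and it relies on
nothing below.  Here we explain what it saves and how far its
hypothesis can be relaxed.

\subsection{What does the descent avoid?}

We know of three earlier routes to the theorem.
\begin{enumerate}
\item
The proof in \cite{GM,erratum} shows that $\cP + \cP \subseteq \cP$ by
one induction and deduces that $\cP + \cN \subseteq \cN$.  It shows
that $2\NN^d \subseteq \cP$ by a second induction.  It then combines
these facts by means of an equivalence relation on positions.
\item
In a squarefree game, the vector sum of two positions is their
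disjunctive sum, as Fink observes \cite{fink}.  The theorem therefore
follows from Sprague--Grundy theory.  Written out, this route defines
Grundy values and nim-addition, and then proves the stronger theorem
that Grundy values add.
\item
The two inductions in the first route can be merged into the familiar
strategy argument that $p + 2r$ has the same outcome as~$p$.  This
argument treats $p \in \cN$ and $p \in \cP$ separately.  In the second
case it must answer every move of the opponent, using a winning reply
for a move in~$p$ and a mirror reply for a move in~$2r$.
\end{enumerate}
The descent has no auxiliary statement, and it proves both inclusions
at once.  The third route is the closest to it, and the difference is
that the descent does not require either position of the pair to lie
above the other coordinatewise.  After one move both positions lie
in~$\cP$, so their roles are symmetric, and the cases of the third
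route collapse into a single step.

\subsection{Where did the sums of games go?}

The two facts quoted in the Introduction come from running the descent
with a different number of P-positions.

\begin{prop}\label{p:sums}
Let $\Gamma$ be squarefree and $k \geq 0$.  If a position~$q$ agrees
modulo~$2$ with a sum of $k$ P-positions, then $q \in \cP$.
\end{prop}
\begin{proof}
Otherwise choose $q \in \cN$ and $p^1,\ldots,p^k \in \cP$ with $q
\equiv p^1 + \cdots + p^k$, so that the total $q + p^1 + \cdots + p^k$
has least weight.  Pick $\gamma \in \Gamma$ with $p^0 = q - \gamma \in
\cP$, and let $\gamma_i = 1$.  Since $p^0 + \cdots + p^k \equiv
\gamma$, some $p^j$ has odd $i$th coordinate.  Then $p^j - \gamma$
lies in~$\cN$ and agrees modulo~$2$ with the sum of the other $k$
P-positions.  The total has dropped by~$2\gamma$, a contradiction.
\end{proof}

The case $k = 0$ says that $2\NN^d \subseteq \cP$.  The case $k = 2$
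shows that $r$ and $p + r$ have the same outcome whenever $p \in \cP$,
since $r \equiv p + (p + r)$.  Together these give
\cite[Propositions~6.7 and~6.8]{GM}.  Thus the original proof reaches
the case $k = 1$ by way of $k = 0$ and $k = 2$.  The next example
shows that the direct argument does not depend on the case $k = 2$,
even implicitly.

\begin{example}\label{e:triangle}
On~$\NN^4$, let $\Gamma$ consist of
\begin{gather*}
  e_4,\quad e_1 - e_4,\quad e_2 - e_4,\quad e_3 - e_4,\\
  (1,1,-1,0),\quad (1,-1,1,0),\quad (-1,1,1,0),
\end{gather*}
with weight $\ell(x) = 2x_1 + 2x_2 + 2x_3 + x_4$.  The position $e_4$
has the option $\0 \in \cP$, so $e_4 \in \cN$.  Each of $e_1,e_2,e_3$
has $e_4$ as its only option and so lies in~$\cP$.  But $e_1 + e_2$
has the option~$e_3$.  Hence a sum of two P-positions can be an
N-position.

Nevertheless, the descent proves that $\cP = \cP_0 + 2\NN^d$.  If the
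vector~$\gamma$ in the proof of Theorem~\ref{t:main} comes from the
first row, nothing changes.  If it comes from the second row, then $p$
and $q - \gamma$ have opposite parities in each of the first three
coordinates.  One of them, $a$, is therefore odd in at least two of
these coordinates; call the other~$b$.  Then $a - \gamma'$ is an
option of~$a$ for some $\gamma'$ in the second row.  As $\gamma'
\equiv \gamma$, the positions $b \in \cP$ and $a - \gamma' \in \cN$
agree modulo~$2$, and their sum $p + q - \gamma - \gamma'$ contradicts
minimality.
\end{example}

\subsection{Why not weakly squarefree games?}

A rule set is \emph{weakly squarefree} if the largest entry of each of
its vectors is~$1$.  This was the hypothesis printed in \cite{GM}.
The following rule set is used in \cite{erratum} to refute
\cite[Proposition~6.7]{GM} under that hypothesis.  It refutes the
formula for~$\cP$ as well.

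\begin{example}\label{e:weak}
Let $\Gamma = \{e_1, e_2, e_3, e_1 + e_2\}$ on~$\NN^3$.  Since $\0 \in
\cP$, the three basis vectors lie in~$\cN$.  Every option of $(1,0,1)$
or $(0,1,1)$ is a basis vector, so both of these positions lie
in~$\cP_0$.  Hence $(1,2,1) \in \cP_0 + 2\NN^3$.  However, $(1,2,1)$
has the option $(0,1,1)$, so it lies in~$\cN$.
\end{example}

Here two elements of~$\cP_0$ differ modulo~$2$ by a vector in the rule
set.  That is the only possible obstruction.

\begin{thm}\label{t:criterion}
For an arbitrary rule set~$\Gamma$, the following are equivalent.
\begin{enumerate}
\item
$\cP = \cP_0 + 2\NN^d$.
\item
There are no $a,b \in \cP_0$, equal or distinct, and $\gamma \in
\Gamma$ with $a - b \equiv \gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
$1 \Rightarrow 2$: Suppose that such $a$, $b$, and $\gamma$ exist.
Choose $p \in a + 2\NN^d$ so large that $p - \gamma \in \NN^d$.  Then
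$p - \gamma \in b + 2\NN^d$.  By condition~1, both $p$ and its option
$p - \gamma$ lie in~$\cP$, which is impossible.

$2 \Rightarrow 1$: We show by induction on weight that $p$ and
$\overline p$ have the same outcome.  First suppose that $p \in \cN$,
say $p - \gamma \in \cP$.  By induction, $b = \overline{p - \gamma}$
lies in~$\cP_0$.  Since $\overline p - b \equiv \gamma$, condition~2
forces $\overline p \in \cN$.

Next suppose that $\overline p \in \cN$, say $\overline p - \gamma \in
\cP$.  Then $p - \gamma$ is a position, because $p \geq \overline p$
coordinatewise.  The positions $p - \gamma$ and $\overline p - \gamma$
agree modulo~$2$, and both have smaller weight than~$p$.  By induction
they have the same outcome.  Hence $p - \gamma \in \cP$, so $p \in
\cN$.
\end{proof}

Condition~2 is a finite test: $\cP_0$ is determined by the recursion
in Definition~\ref{d:NP} on the positions of weight at most $\ell(e_1
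+ \cdots + e_d)$.

\section{Algorithm for normal play}\label{s:algorithm}

For squarefree games, the recursion need never leave $\{0,1\}^d$.  The
resulting algorithm is that of \cite[Theorem~3]{erratum}.

\begin{cor}\label{c:alg}
If\/ $\Gamma$ is squarefree, then $\cP_0$ can be computed by storing
$2^d$ outcomes and examining at most $2^d|\Gamma|$ moves.
\end{cor}
\begin{proof}
By Theorem~\ref{t:main}, a position $p \in \{0,1\}^d$ lies in~$\cP_0$
if and only if no option $q$ of~$p$ has $\overline q \in \cP_0$.  This
recursion terminates because $\ell(\overline q) \leq \ell(q) <
\ell(p)$.  If each outcome is stored when it is found, then each pair
$(p,\gamma)$ is examined at most once.
\end{proof}

\section{Rational strategies and affine stratifications}\label{s:rational}

In the language of \cite{GM}, a \emph{rational strategy} expresses the
series $\sum_{p \in \cP} \ttt^p$ as a rational function, where $\ttt^p
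= t_1^{p_1} \cdots t_d^{p_d}$.  An \emph{affine stratification}
partitions $\cP$ into finitely many sets $F + A$, with $F$ finite and
$A$ a finitely generated submonoid of~$\ZZ^d$.  Theorem~\ref{t:main}
supplies both, as in \cite[Corollary~6.12 and Section~8]{GM}.

\begin{cor}\label{c:rational}
If\/ $\Gamma$ is squarefree, or more generally satisfies condition~2
of Theorem~\ref{t:criterion}, then
$$
  \cP = \biguplus_{a \in \cP_0} (a + 2\NN^d)
  \quad\text{and}\quad
  \sum_{p \in \cP} \ttt^p
  = \frac{\sum_{a \in \cP_0} \ttt^a}{(1 - t_1^2)\cdots(1 - t_d^2)}.
$$
\end{cor}
\begin{proof}
The translates cover~$\cP$ by Theorem~\ref{t:main} or
Theorem~\ref{t:criterion}.  They are disjoint because distinct
elements of $\{0,1\}^d$ are distinct modulo~$2$.  Summing a geometric
series over each translate gives the second formula.
\end{proof}

\begin{remark}
Some hypothesis on~$\Gamma$ is necessary here: Fink constructed normal
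play lattice games on~$\NN^3$ with no rational strategy
\cite[Theorem~1.1]{fink}, disproving the general conjectures
of~\cite{GM}.  The descent also says nothing about mis\`ere play.
There $\0$ is removed from the board, so $a_i \geq 1$ no longer
guarantees that $a - \gamma$ is an option of~$a$.
\end{remark}

\end{document}
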